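\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\mk}{\mathtt{make}}
\newcommand{\bk}{\mathtt{break}}
\newcommand{\G}{\mathcal{G}_{n,d}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\rk}{\operatorname{rk}}
\allowdisplaybreaks

\title{Rapid mixing of a triangle-creation process\\ with linearly many triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper, Dyer and Greenhill introduced a Markov chain on regular graphs which picks a random path of length two. If the path is open, the chain tries with probability $p$ to close it into a triangle. If it is closed, the chain tries with probability $1-p$ to break the triangle. No formula for the stationary distribution is known, and they left the mixing time open. Their later rapid mixing results concern Metropolis variants with $o(\log n)$ triangles in equilibrium.

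We prove that the original chain mixes in polynomial time, from any starting graph, for every degree $d\geq3$ and every sufficiently small constant $p>0$. In equilibrium the graph has $(1+O(p))\,d(d-1)pn/6$ triangles, and all but an $O(p)$ fraction of them meet no other triangle. The proof uses neither reversibility nor a formula for the stationary distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Social networks contain many triangles, while a uniformly random regular graph of fixed degree has only a bounded number on average. Cooper, Dyer and Greenhill~\cite{CDG19} proposed to generate graphs with many triangles using Markov chains which preserve degrees and repeatedly close paths into triangles. They showed that such chains produce linearly many triangles. They left open whether the chains mix rapidly, and raised the possibility that they do not. We prove rapid mixing for their Chain~I, in a range of its parameter where the number of triangles is linear.

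Fix $d\geq3$, let $dn$ be even, and let $\G$ be the set of simple $d$-regular graphs on $[n]$. Write $\Delta(G)$ for the number of triangles in $G$. Suppose that $yxvwz$ is a path and that $xw$ and $yz$ are non-edges. The \emph{make move} $\mk(yxvwz)$ replaces the edges $xy,wz$ by $xw,yz$, and so creates the triangle $vxw$. Its inverse is the \emph{break move} $\bk(vxw,yz)$. These moves are the \emph{triangle switches}. A proposed move is \emph{valid} if its five vertices are distinct and the two edges to be inserted are absent.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Chain I}. Choose a vertex $v$ and two distinct neighbours $x,w$ of $v$, uniformly at random (u.a.r.).
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item With probability $p$, choose $y\in N(x)\setminus\{v\}$ and $z\in N(w)\setminus\{v\}$ u.a.r., and apply $\mk(yxvwz)$ if it is valid.
\item Otherwise, if $xw$ is an edge, choose an oriented edge $yz$ u.a.r., and apply $\bk(vxw,yz)$ if it is valid.
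\end{itemize}}}
\end{center}

The chain was defined in~\cite{CDG19} for $d=3$, and is irreducible for every $d\geq 3$~\cite{CDG19,CDG21}. Its transition matrix $P$ satisfies $P(G,G)\geq(1-p)/(dn)$, so it converges to a unique stationary distribution $\pi$. Let $t_{\rm mix}(\varepsilon)$ be the least $i$ such that $\|P^i(G,\cdot)-\pi\|\leq\varepsilon$ for all $G\in\G$, where $\|\cdot\|$ is total variation distance.

\begin{theorem}\label{TH1}
For every $d\geq3$ there is $p_0>0$ with the following property. For every constant $p\in(0,p_0)$ there is $C=C(d,p)$ such that Chain~I on $\G$ satisfies
\[ t_{\rm mix}(\varepsilon)\leq n^{C}\log(1/\varepsilon)\qquad(0<\varepsilon\leq 1/4).\]
\end{theorem}

Our second result describes the graphs which are sampled.

\begin{theorem}\label{TH2}
Let $d\geq 3$ and $p\in(0,p_0)$, and let $G$ have distribution $\pi$. With probability $1-o(1)$,
\[ \Delta(G)=(1+O(p))\,\frac{d(d-1)}{6}\,pn,\]
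and only $O(p^2n)$ triangles share a vertex with another triangle. The implied constants depend only on $d$.
\end{theorem}

For $d=3$ this gives about $pn$ triangles, where the lower bound in~\cite{CDG19} is about $pn/72$.

\subsection{Earlier work and the Metropolis alternative}

The unrestricted switch chain has uniform stationary distribution. It was shown to mix rapidly on $\G$ in~\cite{CDG07}. Sharp functional inequalities in the bipartite case are due to Tikhomirov and Youssef~\cite{TY}, and Robertson~\cite{Rob} recently proved $O(n\log n)$ mixing for bounded degrees.

The closest work to ours is that of Cooper, Dyer and Greenhill~\cite{CDG23}. They note that some chains of~\cite{CDG19} do not appear to be reversible, and study instead a Metropolis chain which weights graphs by a truncated triangle count. They prove rapid mixing for a wide class of degree sequences, provided that the expected number of triangles is $O(\log^\alpha n)$ for some $\alpha<1$. Weighting by the triangle count also behaves quite differently from Chain~I. Van der Hoorn, Lippner and Mossel~\cite{HLM} showed that, in a uniformly random $d$-regular graph conditioned to have linearly many triangles, almost all triangles lie in copies of $K_{d+1}$. By Theorem~\ref{TH2}, Chain~I avoids this condensation.

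\subsection{Outline and notation}

Canonical path and comparison arguments require estimates of $\pi$, which we do not have. Instead we imagine an observer who sees only the isomorphism type of a sparse subgraph $K$ of the current graph. We update $K$ so that a uniformly random graph containing $K$ remains nearly uniform after each step. The observer then sees approximately a Markov chain, which can be coupled. Meanwhile, pairs of moves which the observer cannot see randomise the other edges.

Exact relations of this kind are the intertwinings of Diaconis and Fill~\cite{DF}, and revealing and forgetting information is also the idea behind the randomness recycler of Fill and Huber~\cite{FH}. Our relation has an error of order $1/n$ per step, which is too large to ignore. We deal with it using the entropy approach to filter stability~\cite{COC}, reverse hypercontractivity~\cite{MOS}, and an argument modelled on Nash's lower bound for heat kernels~\cite{Nash}.

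Section~\ref{sec:cycles} bounds the number of short cycles and proves Theorem~\ref{TH2}. Section~\ref{sec:def} defines $K$, and Section~\ref{sec:small} shows that it stays sparse. Section~\ref{sec:ideal} contains the coupling, and Section~\ref{sec:hidden} treats the unseen moves. Theorem~\ref{TH1} is proved in Section~\ref{sec:proof}.

Put $D=d-1$. Up to reversal there are $ndD^3/2$ possible make proposals, each of probability $\mu=2p/(ndD^3)$. We let one step take \emph{time} $\mu$. The \emph{rate} of an event is its probability in one step divided by $\mu$, and the \emph{drift} $\Dr Y$ is the expected change of $Y$ in one step divided by $\mu$. Thus each make proposal has rate~$1$, and each triangle is selected for breaking at rate
\[ R=3(1-p)D^2/p.\]
When $\Delta(G)=O(pn)$, breaks have total rate $O(n)$, and each edge is selected as $yz$ at rate $O(1)$.

Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$. We will choose large parameters $\sigma,A,A',L,B,B'$, in this order, and constants in $O_*(\cdot)$ and $\Omega_*(\cdot)$ may also depend on those already chosen. We then choose $\delta$ small, then $p_0$ small, and let $n\to\infty$. The positive constants $C,c$ may depend on everything except $n$. We write w.h.p.\ for probability $1-o(1)$, and call a probability \emph{negligible} if it is smaller than every power of $1/n$.

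\begin{lemma}\label{lem:drift}
Let $\alpha>0$ be constant. Suppose that, until some stopping time, $Y$ changes by at most $n^{1/3}$ per step and $\Dr Y\leq\alpha(y-Y)$. Then, except with negligible probability,
\[Y\leq y+e^{-\alpha t}(Y_0-y)_++o(n)\]
at all times $t\leq\log^3n$ up to the stopping time.
\end{lemma}

\begin{proof}
We have $Y_{i+1}-y\leq(1-\alpha\mu)(Y_i-y)$ plus a martingale difference. Iterate, and bound the resulting weighted sum of differences by $n^{0.9}$ using Azuma's inequality.
\end{proof}

\section{Short cycles and the long-run number of triangles}\label{sec:cycles}

Let $\Ci(H)$ be the space of real circulations on a graph $H$, and let $\rk(H)$ be its dimension. We identify a cycle with a unit flow around it. Let $\tau(H)$ be the largest number of edge-disjoint triangles in $H$.

If $\mk(yxvwz)$ takes $G$ to $G'$, define $\Pi:\Ci(G')\to\Ci(G)$ by rerouting the flow on $xw$ along $xvw$, and the flow on $yz$ along $yxvwz$. The kernel of $\Pi$ is spanned by the new triangle. Its image is the kernel of the functional
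\[\lambda(\zeta)=\zeta(y,x)-\zeta(w,z).\]

\begin{lemma}\label{lem:make}
Let $xy$ be an edge of $G\in\G$ with neither end in a triangle.
\begin{enumerate}[label=\emph{(\roman*)},itemsep=0pt]
\item Some move $\mk(yxvwz)$ is valid.
\item Suppose that a subspace $Z\subseteq\Ci(G)$ contains all cycles of length at most $5$ through $xy$, and contains a circulation which is nonzero on $xy$. Then the move can be chosen so that $\lambda$ does not vanish on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not. Then $N(w)\setminus\{v\}\subseteq N(y)\cup\{y\}$ for every path $yxvw$. If $y\in N(w)$, a third neighbour of $w$ forms a triangle with $w$ and $y$. So $y\notin N(w)$, and $N(w)\setminus\{v\}=N(y)\setminus\{x\}$. A fixed vertex of $N(y)\setminus\{x\}$ is then adjacent to every possible $w$, so there are only $D$ possible vertices $w$. Each of them is therefore adjacent to all of $N(x)\setminus\{y\}$. Hence a vertex $v'\in N(x)\setminus\{y,v\}$ lies in $N(y)$, and $xyv'$ is a triangle, a contradiction.

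(ii) Suppose that $xy$ lies on a cycle of length $4$ or $5$, oriented from $y$ to $x$, and take any valid move. If $\lambda$ vanishes on this cycle, then the cycle passes from $w$ to $z$. Since $z\notin N(y)\cup\{y\}$, this forces $w=x$ or $w\in N(x)$, which is impossible.

If there is no such cycle, all $D^3$ continuations $vwz$ give valid moves. By conservation of flow, the values $\zeta(w,z)$ over these continuations sum to $\zeta(y,x)$. So they cannot all equal $\zeta(y,x)$ unless it is zero.
\end{proof}

\begin{lemma}\label{lem:cycles}
Fix $\ell\geq5$. From any starting graph, w.h.p.\ the following hold at all times between $C$ and $\log^3n$. There are $O(pn)$ triangles, and at most $C_\ell\, pn$ cycles of length at most $\ell$, where $C_\ell$ depends only on $d$ and $\ell$.
\end{lemma}

\begin{proof}
A break is valid and creates no triangle for all but $O(1)$ choices of $yz$. Hence $\Dr\Delta\leq O(n)-R\Delta/2$, and the first claim follows from Lemma~\ref{lem:drift}.

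Let $t_0=2\log(1/p)$, and consider a later time interval of length $2t_0$. We follow a subspace $Z\subseteq\Ci(G)$, equal to $\Ci(G)$ at the start of the interval. At a make, replace $Z$ by $\Pi^{-1}Z$. At a break, replace it by $\Pi Z$, where $\Pi$ belongs to the inverse make. Call a connected subgraph $H$ \emph{bad} if $\Ci(H)\not\subseteq Z$. We first show that few short cycles are bad.

Choose $\beta_0=\Omega(1)$ such that $\sum_H e(H)^2(2\beta_0)^{e(H)}=O(n)$ for every $G\in\G$, where $H$ ranges over connected subgraphs and $e(H)$ counts edges. Let $f_i(\beta)$ be the expectation of $\sum_{H\text{ bad}}\beta^{e(H)}$ after $i$ steps of the interval. Then $f_0=0$, and a newly bad subgraph $H$ must contain a newly inserted edge.

After a make, replace the new edges of $H$ by the path $yxvwz$. This gives a bad subgraph $H^+$ of the old graph, and each $H^+$ arises in $O(e(H^+))$ ways. After a break, replace the new edges of $H$ by the triangle and $yz$. This gives a subgraph $H^+$ with at most two components. If it has two, then $\lambda$ vanishes on $\Ci(H)$, so $\Ci(H)\subseteq\Pi\,\Ci(H^+)$ and one component is bad. Each particular break has rate $O(R/n)$. Summing over the other component, or over connected $H^+$, contributes a factor $O(n)$. Thus for $\beta\in[\beta_0/2,\beta_0]$, using convexity,
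\[ f_{i+1}(\beta)\leq f_i(\beta)+C\mu\big(\beta f_i'(\beta)+1\big)\leq f_i\big((1+C\mu)\beta\big)+C\mu.\]
For $j\leq c/\mu$, the Cauchy--Schwarz inequality now gives
\[ f_{i+j}(\beta_0)^2\leq f_{i+j}(2\beta_0)\,f_{i+j}(\beta_0/2)\leq Cn\big(f_i(\beta_0)+1\big).\]
A bounded number of iterations shows that $f_i(\beta_0)\leq n^{1-c}$ throughout the interval. The number of bad cycles of length at most $\ell$ increases by a bounded amount per step. So Markov's inequality, applied every $n^{1-c/3}$ steps, shows that this number is $o(n)$ throughout, with probability $1-Cn^{-c/3}$.

Now let $\Theta=\dim Z-\tau(G)$. A make increases $\dim Z$ by one if $\lambda$ vanishes on $Z$, and otherwise leaves it unchanged. It increases $\tau$ unless its path meets a triangle. A break does not increase $\Theta$ unless its triangle is bad or $yz$ lies in a triangle. These exceptions have total rate $O(pn)$, and change $\Theta$ by $O(1)$. The support of $Z$ has at least $\dim Z\geq\Theta$ edges. By Lemma~\ref{lem:make}, all but $O(pn)$ of them are end edges of a make which decreases $\Theta$. Hence
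\[\Dr\Theta\leq-\Theta/2+O(pn).\]
By Lemma~\ref{lem:drift}, $\dim Z=O(pn)$ during the second half of the interval.

Among the cycles in $Z$ of length at most $\ell$, a maximal edge-disjoint family is linearly independent and meets all the others. This gives the required bound during the second half of the interval. Finally, cover the whole period by $O(\log^3n)$ such halves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Let $\Delta'$ count the triangles which meet another triangle. By Lemma~\ref{lem:cycles}, after time $C$ only $O(pn)$ vertices are within distance $10$ of a cycle of length at most $10$. Makes with $v$ in this set, and breaks with $y$ in this set, have total rate $O(pn)$. Any other make creates exactly one triangle, meeting no other, and destroys none. Any other break creates no triangle, and destroys exactly those containing $xw$. Therefore
\[ \Dr\Delta'\leq O(pn)-R\Delta',\qquad \Dr\Delta=\tfrac12ndD^3-R\Delta+O(pn+R\Delta').\]
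Apply Lemma~\ref{lem:drift} to $\Delta'$ and then to $\pm\Delta$. The stated estimates hold w.h.p.\ after a constant time, uniformly in the starting graph. Hence they hold under $\pi$.
\end{proof}

\section{Formal definitions of two auxiliary chains}\label{sec:def}

\subsection{The extended chain}

We write $|H|$ for the number of vertices of $H$. A tree $T$ is \emph{small} if $|T|\leq2\sigma$. A \emph{state} is a pair $X=(G,K)$, where $G\in\G$ and $K$ is a subgraph of $G$ no component of which is a small tree. We only use states with $|K|\leq2\delta n$.

Edges of $K$ are \emph{known}, and the other edges of $G$ are \emph{free}. The components of $K$ are \emph{pieces}. A piece which is a triangle is \emph{bare}. Let $\Delta_0$ be the number of bare triangles, and let $K^\circ$ be the union of the other pieces. The following chain, with transition matrix $\widehat P$, moves $G$ exactly as Chain~I does.

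\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Extended chain}. Take a step of Chain I, and update $K$ as follows.
\begin{enumerate}[label=(E\arabic*),itemsep=0pt,topsep=2pt]
\item \emph{Blind make}: a valid make with $x,v,w\notin V(K)$. Add the new triangle to $K$.
\item \emph{Blind break}: a valid break of a bare triangle, with $yz$ free. Delete $xw$ from $K$, and release the remaining path $xvw$.
\item Any other make proposal, valid or not, and any other valid break. Add to $K$ all edges at $v,x,w,y,z$. If the move is valid, perform it in both $G$ and $K$. If the piece containing $y$ is now a small tree, release it.
\item Otherwise, leave $K$ unchanged.
\end{enumerate}}}
\end{center}

In (E3), any other new piece contains the triangle $vxw$, so no small tree remains.

To \emph{release} a tree $T$, first delete it from $K$. An \emph{immersion} of $T$ is a homomorphism $\iota:T\to G$ which is injective on every neighbourhood. Let $m(\iota)$ be the number of vertices of $T$ mapped into $K$, minus the number of edges mapped into $K$. This is the number of components of the forest $\iota^{-1}(K)$. Let $W$ count the immersions with $m=0$. Then
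\[ W=W_0+\sum_\iota(m(\iota)-1)_+,\qquad\text{where }W_0=\sum_\iota(1-m(\iota)).\]
With probability $W_0/W$ we do nothing more. With probability $(m(\iota)-1)_+/W$ we add $\iota(T)$ to $K$, and we call this a \emph{link}.

Since $G$ is regular, the total number $n_T$ of immersions does not depend on $G$. Moreover, a uniform immersion maps each vertex or edge of $T$ to a uniform vertex or edge of $G$. Hence
\begin{equation}\label{eq:W0}
W_0=n_T\Big(1-\frac{|T|\,|K|}{n}+\frac{2(|T|-1)\,e(K)}{dn}\Big).
\end{equation}
So $W_0$ does not depend on $G$, which is the reason for this rule. Also $W_0\geq n_T/2$, and a release is followed by a link with probability $O_*(\delta)$.

\subsection{The ideal chain}

A \emph{class} $k$ consists of all states in which $K$ has a given isomorphism type. Let $\nu_k$ be the uniform distribution on $k$, and let $\nu_K$ be the uniform distribution on graphs in $\G$ containing $K$.

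For any graph $K$ of maximum degree at most $d$, place $d_v=d-\deg_K(v)$ points at each $v\in[n]$, and let $M=\sum_v d_v$. Call a pairing of the points \emph{simple} if, together with $K$, it gives a simple graph. McKay~\cite{McK} proved that, as $M\to\infty$, a uniform pairing is simple with probability
\[ \exp\big(-\kappa_1-\kappa_1^2-\kappa_2+O(1/M)\big),\qquad \kappa_1=\sum_v\frac{d_v(d_v-1)}{2M},\quad\kappa_2=\sum_{vw\in E(K)}\frac{d_vd_w}{M}.\]
This probability is $\Omega(1)$. Comparing $K$ with $K+vw$ gives
\begin{equation}\label{eq:edge}
\nu_K\big(vw\in E(G)\big)=\big(1+O(1/M)\big)\,d_vd_w/M\qquad(v\neq w,\ vw\notin E(K)).
\end{equation}

Let $\chi(X)$ count the cycles of length at most $2\sigma$ which contain a free edge. There are $O_*(n^j)$ possible such cycles with $j$ free edges. So by~\eqref{eq:edge}, the expected number of $i$-tuples of vertex-disjoint ones is bounded for each $i$. Every such cycle meets $O_*(1)$ others, and therefore
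\begin{equation}\label{eq:chi}
\text{each moment of $\chi$ under $\nu_k$ is bounded, uniformly in $n$ and $k$.}
\end{equation}

The \emph{ideal chain} is the following chain on classes, with transition matrix $q$. Given $K$, sample $G$ from $\nu_K$ and take a step of the extended chain, with one change. After a tree is deleted, resample $G$ from $\nu_K$ for the new $K$, and perform each link with probability $(m(\iota)-1)_+/\nu_K(W)$. On average, the probability of no link is then $W_0/\nu_K(W)$.

\begin{lemma}\label{lem:inter}
Let $j\in\{1,2\}$, let $k$ be a class with $|K|\leq\delta n$, and let $X'$ lie in a class $k'$. Then
\[ (\nu_k\widehat P^{\,j})(X')=r\,q^j(k,k')\,\nu_{k'}(X'),\]
where $r=r(k,X')\geq 0$ satisfies
\begin{equation}\label{eq:r}
1-\frac{C(1+\chi(X'))}{n}\leq r\leq1+\frac Cn.
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi$ changes by a bounded amount in a step, it suffices to treat one step. Call a measure on a class \emph{flat} if it is constant up to a factor satisfying~\eqref{eq:r}. By~\eqref{eq:chi}, the constant is then determined by the total mass, up to relative error $C/n$. We show that each kind of step sends $\nu_k$ to a flat measure on each class, with the total mass prescribed by the ideal chain.

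To undo (E1), choose a bare triangle, one of its edges, and an oriented free edge. All but $O(1)$ of the $M$ choices of the last are valid, so the result is flat. Step (E4) has probability $(1-p)(1-6\Delta(G)/(ndD))+O(1/n)$, and $0\leq\Delta(G)-\Delta(K)\leq\chi$. This too is flat.

Consider (E3) before any release, ending in $(G',K')$. All edges at the five vertices are in $K'$. So the ways to undo the step and arrive in $k$, including their validity and their probabilities, can be read from $K'$ alone. The resulting measure is exactly uniform on each class.

If a tree $T$ is then deleted, the mass at the resulting state $(G'',K'')$ is proportional to the number of copies of $T$ avoiding $V(K'')$. This is proportional to $W-O_*(\chi)$, where the subtracted term counts immersions which are not injective. The same holds for (E2). There the mass is proportional to the number of blind makes from $(G'',K'')$, which is $D^2W/2-O(\chi)$. In both cases the normalised measure on the class $k''$ is
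\[ \nu_{k''}\cdot W/\nu_{k''}(W),\]
up to a factor satisfying~\eqref{eq:r}.

The release rule cancels the factor $W$. If there is no link, we are left with the constant $W_0/\nu_{k''}(W)$. For a link we are left with $(m(\iota)-1)_+/\nu_{k''}(W)$, and the pairs $(K'',\iota)$ leading to a given state can again be read from its known subgraph. These measures are flat and have the required masses.
\end{proof}

\section{The size of the known subgraph}\label{sec:small}

\subsection{The weight of a piece}

Pieces grow when edges become known. On the other hand, make moves split large pieces and destroy cycles. To compare these effects, put $A=\sigma^2$ and $b=5d+2$, and give a piece $\gamma$ the \emph{weight}
\[ \phi(\gamma)=(|\gamma|-\sigma)_++A\big(\rk(\gamma)-\tau(\gamma)\big)+b\,\tau(\gamma).\]
Then $\phi(\gamma)\geq 1$ and $|\gamma|/(2\sigma)\leq\phi(\gamma)=O_*(|\gamma|)$. A bare triangle has weight $b$. Let $\Phi$ be the total weight of the pieces of $K^\circ$. It changes by $O_*(1)$ in a step.

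For an edge $e$ on a cycle of $\gamma$, put $g(e)=A$. If $e$ is a bridge whose smaller side has $a_e$ vertices, put $g(e)=\min\{a_e/2,\sigma\}$ when $|\gamma|>2\sigma$, and $g(e)=0$ otherwise.

A vertex is \emph{clear} if its ball of radius $10$ contains no cycle using a free edge, and no path of free edges between two vertices of $K$. The ball then meets at most one piece, and its free edges form trees, each containing at most one vertex of $K$. A clear vertex is \emph{quiet} if its ball contains no triangle.

\begin{lemma}\label{lem:weight}
Every piece satisfies $\sum_{e\in E(\gamma)}g(e)=\Omega(|\gamma|\log\sigma)$. Moreover, the following hold before any link is performed.
\begin{enumerate}[label=\emph{(\alph*)},itemsep=0pt]
\item Any step increases $\Phi$ by at most $O(A)$. A make with $v$ quiet increases it by at most $O(1)$.
\item If both ends of a known edge $e$ are quiet, then some valid make with $xy=e$ changes $\Phi$ by at most $O(1)-g(e)$.
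\item Consider a break in which $y$ is quiet and at distance more than $20$ from $x$. Suppose that $x$ is clear, or that all edges at the triangle are known. If the triangle is bare, then $\Phi$ increases by at most $O(1)$. If it is not bare and the ball around $y$ misses $K$, then $\Phi$ decreases by at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\gamma|\leq2\sigma$ then $\gamma$ has a cycle, and the sum is at least $\sigma^2$. Otherwise, root a spanning tree at a centroid. For $j\leq\sigma/d$, at least $|\gamma|/(dj)\geq2$ vertices have subtrees of order at least $j$. Hence at least $|\gamma|/(2dj)$ edges have $g(e)\geq j/2$. Sum over $j$.

(a) A step adds $O(1)$ edges, merges $O(1)$ pieces, and changes $\rk$ and $\tau$ by $O(1)$. A blind make does not change $\Phi$. Any other make with $v$ quiet adds pendant trees to a single piece, and then increases $\tau$. If the piece splits, the total rank increases by one, so $\Phi$ increases by at most $O(1)$. If it stays connected, the rank is unchanged, and $\Phi$ changes by at most $O(1)-A$.

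(b) The piece splits only if $\{xy,wz\}$ is the cut between its two parts, and then $\lambda$ vanishes on $\Ci(\gamma)$. So if $e$ is on a cycle, Lemma~\ref{lem:make} with $Z=\Ci(\gamma)$ gives a make which keeps the piece connected.

If $e$ is a bridge, let $x$ be on its smaller side. Fix $v,w$ and two choices $z_1,z_2$ of $z$. Both moves are valid, and we are done if either keeps the piece connected. Otherwise $wz_1$ and $wz_2$ are bridges of the piece with its pendant trees. Their far sides are disjoint, so one of the moves leaves at least $a_e/2$ vertices in each part. When $|\gamma|>2\sigma$, this split reduces the first term of the weight by at least $\min\{a_e/2,\sigma\}$.

(c) Breaking a bare triangle either leaves $K^\circ$ unchanged, or subdivides the known edge $yz$ and adds pendant trees. In the other case the piece gains at most $5d$ vertices, its rank falls by one, and $\tau$ falls by at most one. The change is at most $5d-b=-2$.
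\end{proof}

\subsection{The analysis: the extended chain}

Let $C_0$ be a large constant depending only on $d$. Define two sets of classes by
\begin{align*}
\Gamma_0&:\quad |K^\circ|\leq\delta^2n, &&\Delta(K)\leq C_0\,pn, &&\Delta_0\geq pn/C_0;\\
\Gamma&:\quad |K^\circ|\leq\delta n/2, &&\Delta(K)\leq 2C_0\,pn, &&\Delta_0\geq pn/(2C_0).
\end{align*}
Both imply $|K|\leq\delta n$.

\begin{lemma}\label{lem:small}
Run Chain~I from any graph for a large constant time, and then start the extended chain with $K$ empty. W.h.p.\ its class lies in $\Gamma_0$ at all times between $C$ and $\log^3n$.
\end{lemma}

\begin{proof}
We work until $|K|>\delta n$, or the bounds of Lemma~\ref{lem:cycles} fail for $\ell=20L$. Put $S=V(K^\circ)$ and $s=|S|$. We cannot yet assume that the free edges are random, so we must track how close the pieces are to each other.

A \emph{gap} is an induced path with both ends in $S$, whose first and last edges are free. Give a gap of length $\ell$ the value $\min\{1,\theta^{\ell-\ell_0}\}$ if $\ell\leq L$, and $0$ otherwise. Let $Y$ be the total value. Here $\ell_0\geq20$ is a large constant depending only on $d$, and $\theta<1/D$ is chosen so that
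\begin{equation}\label{eq:theta}
(\theta^{-3}-1)+(D-1)^2(\theta^{-1}-1)<2D^3-2.
\end{equation}
This is possible, since at $\theta=1/D$ the right side exceeds the left by $3D(D-1)$.

A triangle of $G$ is \emph{regular} if no other cycle of length at most $5L$ comes within distance $5L$ of it, and either it is bare or all edges at its vertices are known. Let $J$ count the irregular triangles, and let $I$ count the triangles within distance $5L$ of $S$. We will bound the drift of
\[ \Lambda=\Phi+A'Y+\sqrt\delta\,I+BJ,\]
which changes by $O_*(1)$ in a step.

A vertex is \emph{dirty} if it is within distance $20L$ of a cycle of length at most $20L$. There are $O_*(pn)$ dirty vertices. A vertex is \emph{remote} if it is not dirty and is at distance more than $20L$ from $S$. We regard links as separate events, and assign each event to the first of the following cases which applies.

\begin{enumerate}[label=(\arabic*),itemsep=2pt]
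\item \emph{Makes with $v$ dirty, breaks with $y$ dirty, and links containing a dirty vertex.} These have total rate $O_*(pn)$. No other event increases $J$. Indeed, any other make creates a regular triangle and no further cycle of length at most $5L$. Any other break creates no such cycle, and does not bring two of them within distance $5L$.

\item \emph{Breaks of irregular triangles.} These decrease $J$. We choose $B$ so that they decrease $\Lambda$, even when followed by a link not covered by (1).

\item \emph{Breaks of triangles counted by $I$.} If $y$ is remote, then $I$ decreases and $\Phi$ does not increase. Nor does $Y$, since the only new gaps of positive value are old ones with $xw$ replaced by $xvw$. Breaks in which $y$ is not remote have rate $O_*(\delta)RI'$, where $I'$ is the number of regular triangles counted by $I$.

\item \emph{All other makes and breaks, and links following blind breaks.} These do not change $\Lambda$ if they take place at a remote vertex ($v$ for a make, $y$ for a break). They have rate $O(1)$ at each other vertex, and hence total rate $O_*(s)$.

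\item \emph{All other links.} Apart from those already charged to (2), they have rate $O_*(\delta)(s+RI'+pn)$.
\end{enumerate}

It remains to study the effect of (4) on $\Phi$ and $Y$. A vertex which is neither dirty nor quiet is within distance $10$ of a gap of value $1$, so there are $O(Y)$ such vertices. A link in (4) also contains a gap of value $1$, and increases $\Phi$ by $O(A)$. By Lemma~\ref{lem:weight}, the contribution of (4) to $\Dr\Phi$ is therefore at most
\begin{equation}\label{eq:Phi}
-\Omega(s\log\sigma)+O(s)+O(A)Y+O_*(pn)\leq-3s+O(A)Y+O_*(pn),
\end{equation}
when $\sigma$ is large.

An event in (4) takes place where $G$ is locally a tree. It may make known a subtree $H$ with $O(1)$ edges which meets $S$, and it may then perform a move. A gap starting at a new vertex of $S$ in $H$ extends through $H$, to the nearest old vertex of $S$, to give an old gap. A gap using an edge inserted by a make gives an old gap when $xw$ is replaced by $xvw$, or $yz$ by $yxvwz$. A break here uses a regular triangle far from $S$, so it only lengthens gaps through $yz$. Deleting a piece creates no gaps. Thus each gap of positive value after the event has a parent gap, which is at most $O(1)$ longer, and distinct gaps have distinct parents.

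Gaps within distance $5$ of a dirty vertex contribute $O_*(pn)$ to the drift. Any other gap, of length $\ell\leq L$, is destroyed at rate at least $1$. For $\ell\leq4$, use a make with $x$ at its end which makes all its edges known. For $\ell\geq5$, use a make with $xy$ its third edge and $v$ off the gap. So its value has drift at most $-1$ when $\ell\leq\ell_0$.

Now let $\ell_0<\ell\leq L$. Events at the ends of the gap have rate $O(1)$, and shorten it by $O(1)$. Every edge is an end edge of $2D^3$ makes, of which at most two lie along the gap. So the gap is destroyed at rate at least $(2D^3-2)\ell-O(1)$. Away from its ends, it is shortened by three at rate at most $\ell$, and by one at rate at most $(D-1)^2\ell$. By~\eqref{eq:theta}, its value has drift at most $-\theta^{\ell-\ell_0}$ when $\ell_0$ is large. Finally, there are $O(sD^L)$ gaps with length between $L$ and $L+O(1)$, each shortened at rate $O(L)$. Hence the contribution of (4) to $\Dr Y$ is at most
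\begin{equation}\label{eq:Y}
-Y+O\big(L(\theta D)^L\big)s+O_*(pn).
\end{equation}

Choose $A'$ larger than the coefficient of $Y$ in~\eqref{eq:Phi}. Then choose $L$ so that the coefficient of $s$ in~\eqref{eq:Y} is at most $1/A'$. For small $\delta$, the five cases give
\[ \Dr\Lambda\leq-2s-\tfrac12\sqrt\delta\,RI'+O_*(\sqrt\delta)s+O_*(\delta)RI'+O_*(pn)\leq-s+O_*(pn).\]
Now $\Lambda=O_*(s+pn)$, and initially $s=0$. By Lemma~\ref{lem:drift}, $s\leq2\sigma\Lambda=O_*(pn)$ throughout. In particular, $|K|$ never exceeds $\delta n$.

Blind makes have rate at least $n$, and each bare triangle is broken or absorbed into a larger piece at rate $O(R)$. So $\Dr\Delta_0\geq n-O(R)\Delta_0$, and Lemma~\ref{lem:drift} gives the lower bound on $\Delta_0$. The bound on $\Delta(K)$ follows from Lemma~\ref{lem:cycles}.
\end{proof}

\section{Coupling the ideal chain}\label{sec:ideal}

\begin{lemma}\label{lem:ideal}
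Start the ideal chain in $\Gamma_0$, and stop it if it leaves $\Gamma$.
\begin{enumerate}[label=\emph{(\roman*)},itemsep=0pt]
\item Except with negligible probability, it remains in $\Gamma$ until time $\log^3n$, and is in $\Gamma_0$ at all times between $C$ and $\log^3 n$.
\item There is $t_*=O_*(\log n)$ such that, at any time between $t_*$ and $\log^3n$, its distributions from any two such starting classes are within distance $1/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a step \emph{touches} a piece if the piece meets the edges specified in (E3), or meets a link. A bare triangle which is being broken is not counted as touched. Put $\omega(\gamma)=|\gamma|+R\Delta(\gamma)$ for a piece of $K^\circ$, and $\omega(\gamma)=3$ for a bare triangle.

\medskip\noindent\emph{Rates.} A step touches $O_*(1)$ pieces. In $\Gamma$, breaks have total rate $O(n)$. By~\eqref{eq:edge}, any particular free edge exposed during a step leads to $\gamma'$ with probability $O(|\gamma'|/n)$. It follows that $\gamma$ is touched at rate $O_*(\omega(\gamma))$, and two given pieces are both touched at rate
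\begin{equation}\label{eq:pair}
O_*\big((\omega(\gamma)|\gamma'|+\omega(\gamma')|\gamma|)/n\big).
\end{equation}
Similarly, steps which break a given bare triangle and touch $\gamma'$ have rate $O_*(R|\gamma'|/n)$. A step of type (E3) which touches no piece needs a cycle counted by $\chi$, so such steps have total rate at most $C$.

By~\eqref{eq:edge}, all vertices within bounded distance of a given vertex are clear with probability $1-O(\delta)$. Let $\gamma$ be a piece of $K^\circ$. By Lemma~\ref{lem:weight}, the contribution to $\Dr\Phi$ of the steps touching only $\gamma$ is at most
\begin{multline}\label{eq:solo}
-\Omega(|\gamma|\log\sigma)+O(|\gamma|)+O(A)\Delta(\gamma)-2R\Delta(\gamma)+O_*(\delta)\,\omega(\gamma)\\
\leq-\Omega(|\gamma|\log\sigma)-R\Delta(\gamma).
\end{multline}
The term $O(A)\Delta(\gamma)$ covers moves near triangles of $\gamma$. The term $O_*(\delta)\omega(\gamma)$ covers links, and the other failures of the hypotheses of Lemma~\ref{lem:weight}.

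\medskip\noindent\emph{Proof of} (i). From~\eqref{eq:pair} and~\eqref{eq:solo}, $\Dr\Phi\leq-\Omega_*(\Phi)+O_*(pn)$. A new known triangle is either created by the move, or was counted by $\chi$. So $\Dr\Delta(K)\leq O(n)-R\Delta(K)/2$. As before, $\Dr\Delta_0\geq n-O(R)\Delta_0$. Now apply Lemma~\ref{lem:drift}, noting that $\Phi=O_*(\delta^2n)$ in $\Gamma_0$.

\medskip\noindent\emph{A reference copy.} For (ii) we couple the given chain with a copy started from $\lceil pn/C_0\rceil$ bare triangles and no other pieces. For this copy and $j\in\{2,20\}$, put
\[ \xi=\frac1n\sum_\gamma\omega(\gamma)\phi(\gamma),\qquad \Psi_j=\sum_{\gamma\subseteq K^\circ}\big((\phi(\gamma)+B')^j-(B')^j\big).\]
The function $x\mapsto(x+B')^j-(B')^j$ is superadditive, and weights change by $O_*(1)$. By Taylor expansion and~\eqref{eq:solo}, for large $B'$ the steps touching only $\gamma\subseteq K^\circ$ contribute at most $-\omega(\gamma)\phi(\gamma)^{j-1}/2$ to $\Dr\Psi_j$. A step touching several pieces, with largest weights $\phi_1\geq\phi_2$, increases $\Psi_j$ by $O_*(\phi_1^{j-1}\phi_2)$. Hence, by~\eqref{eq:pair}, as long as $\Psi_2\leq\delta n$,
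\begin{equation}\label{eq:moments}
\Dr\Psi_2\leq-n\xi/4+O_*(pn),\qquad\Dr\Psi_{20}\leq O_*(\xi)\Psi_{20}+Cn.
\end{equation}

Stop at time $t_*$, or earlier if the class leaves $\Gamma$ or one of the following occurs:
\[ \int\xi\,dt>\sqrt p\,t_*,\qquad \max_\gamma\phi(\gamma)>n^{0.15},\qquad\Psi_2>\delta n.\]
The first inequality in~\eqref{eq:moments} gives $\E\int\xi\,dt=O_*(p\,t_*)$. So the first event causes the stop with probability $O_*(\sqrt p)$. Since $\exp(O_*(\sqrt p)\,t_*)\leq n$, the second inequality gives $\E\Psi_{20}\leq Cn^2\log n$ at the stopping time. So the second event does so with probability $o(1)$. Before the stop, $\Psi_2$ has increments $O_*(n^{0.3})$ and $n\xi=\Omega_*(\Psi_2)$. So the third event does so with negligible probability, by Lemma~\ref{lem:drift}.

\medskip\noindent\emph{The coupling.} Match as many pieces of the two copies as possible, in isomorphic pairs. Let $\varrho$ be the total weight of the unmatched pieces, and $U$ their total number of vertices. Suppose that $U>0$.

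Consider a step which neither touches nor breaks an unmatched piece. Describe it by the edges which become known, the move, and the link, up to renaming of vertices outside $K$. By~\eqref{eq:edge}, its rate is $1+O_*(1/n)$ times a product of $O_*(1)$ factors. Each factor is either common to both copies, or is one of $n-|K|$, $M$, $W_0$, $\nu_K(W)$ or their reciprocals. By~\eqref{eq:W0} and~\eqref{eq:edge}, the rates in the two copies therefore have ratio $1+O_*(U/n)$. For blind moves without a link, the ratio is $1+O(U/n)$.

Perform each such step jointly at the smaller of its two rates. This leaves $\varrho$ unchanged. Perform all remaining steps in one copy at a time, which is possible because (E4) has probability $1-O(p)$. The contributions to $\Dr\varrho$ are as follows.

\begin{itemize}[itemsep=2pt]
\item The excess rates contribute $O(U)$ for blind moves without a link. They contribute $O_*(U/n)\cdot n\xi$ for the other steps, since the cost of a step is $O_*(1)$ plus twice the weight it touches.
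\item Let $\gamma$ be unmatched and not bare. Steps touching only $\gamma$ contribute at most~\eqref{eq:solo}, plus $O(|\gamma|)$ for the bare triangles which they break. Touching a second piece $\gamma'$ costs $O_*(1)$ if $\gamma'$ is unmatched, and $O_*(\phi(\gamma'))$ if it is matched. Matched pieces occur in the reference copy. So by~\eqref{eq:pair} and $\Psi_2\leq\delta n$, these costs total $O_*(\delta\omega(\gamma)+\xi|\gamma|)$.
\item An unmatched bare triangle is broken at rate $R-o(1)$, which gains $b$. In the same way, its other contributions total $O_*(\delta R+1+\xi)$.
\end{itemize}

For $\sigma$ large and $\delta,p$ small, we obtain
\[\Dr\varrho\leq-U+O_*(\xi)U\leq\big(-\Omega_*(1)+O_*(\xi)\big)\varrho.\]
Take $t_*$ to be a large multiple of $\log n$, not depending on $\delta$ or $p$. On the event that neither copy stops early, the expectation of $\varrho$ at time $t_*$ is then $o(1)$. So the copies have met with probability $1-O_*(\sqrt p)-o(1)\geq0.99$, and (ii) follows.
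\end{proof}

\section{Switches of free edges}\label{sec:hidden}

Fix a class $k\in\Gamma$ and write $\nu=\nu_k$. A \emph{free switch} replaces two disjoint free edges by two non-edges on the same four vertices, and leaves $K$ unchanged. Put
\[\Sw(f)=\frac1n\sum_X\nu(X)\sum_{X'}\big(f(X')-f(X)\big)^2,\]
where $X'$ ranges over the results of free switches. Write $\Ent(u)=\nu(u\log u)-\nu(u)\log\nu(u)$. A function or measure is \emph{invariant} if it is unchanged by relabelling the vertices.

The first part of the next proof is the spectral independence argument~\cite{ALO}, in the form used in~\cite{CE}. Robertson~\cite{Rob} uses a related reduction to block updates when $K$ is empty.

\begin{lemma}\label{lem:lsi}
For invariant $f$, we have $\Var(f)=O(\Sw(f))$ and $\Ent(f^2)=O(\log n)\,\Sw(f)$.
\end{lemma}

\begin{proof}
By invariance we may fix $K$ and use $\nu_K$. Random transpositions of $M$ points have spectral gap of order $1/M$~\cite{DS}, and log-Sobolev constant of order $1/(M\log M)$~\cite{LY}. So for functions of a uniform pairing of $M$ points,
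\begin{equation}\label{eq:pairing}
\Var(f)=O\Big(\frac1M\Big)\E\sum(\nabla f)^2,\qquad \Ent(f^2)=O\Big(\frac{\log M}M\Big)\E\sum(\nabla f)^2.
\end{equation}
Here the sum is over switches of two pairs, and $\nabla f$ is the resulting change in $f$.

Expose the free edges of $G$ in random order. Suppose that $j$ remain, and condition on those exposed. Let $\mathbf 1_e$ indicate that $e$ is a remaining edge, with mean $p_e$. By~\eqref{eq:edge}, either $p_e=0$ or $p_e=\Omega(1/j)$, and we consider only the latter edges. A pairing is simple with probability $\Omega(1)$, so~\eqref{eq:pairing} gives
\[\Var\Big(\sum_ea_e\mathbf 1_e\Big)=O\Big(\sum_ea_e^2/j\Big)=O\Big(\sum_ea_e^2p_e\Big)\]
for all real $a_e$. By duality, $\sum_e\Cov(f,\mathbf 1_e)^2/p_e=O(\Var f)$. The next exposure reduces the expected variance by $1/j$ times this sum. Stop when a small constant fraction $\eta$ of the free edges remain, and let $K^+$ be $K$ together with the exposed edges. Then
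\begin{equation}\label{eq:block}
\E\Var(f\mid K^+)\geq\eta^{O(1)}\Var(f).
\end{equation}

Let $M^+$ be the number of points remaining. Call one \emph{crowded} if another lies at the same vertex, or at a neighbour in $K^+$. By Chebyshev's inequality, $O(\eta M^+)$ points are crowded with probability $1-o(1)$, uniformly in $G$. So the other choices of $K^+$ contribute $o(\Var f)$ to~\eqref{eq:block}.

Fix $K^+$ with few crowded points. A switch which destroys simplicity must pair a crowded point with a point at the same vertex or a neighbouring one. So only $O(\eta M^+)$ switches do this. Subtract the conditional mean from $f$, extend it by zero to all pairings, and apply~\eqref{eq:pairing}. This gives
\[ \Var(f\mid K^+)\leq O(1/M^+)\,\E\Big[\sum_{\text{free switches}}(\nabla f)^2\,\Big|\,K^+\Big]+O(\eta)\Var(f\mid K^+).\]
Take $\eta$ small, depending only on $d$. Together with~\eqref{eq:block}, this proves the first claim.

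From any simple pairing for $K$, only $O(n)$ switches destroy simplicity. Extension by zero therefore gives $\Ent(f^2)=O(\log n)(\Sw(f)+\nu(f^2))$. Apply this to $f-\nu(f)$, and use the first claim and Rothaus's inequality~\cite{Rot},
\[\Ent(f^2)\leq\Ent\big((f-\nu(f))^2\big)+2\Var(f).\qedhere\]
\end{proof}

A blind break followed by a blind make does not change the class. We now show that these pairs of moves can simulate free switches.

For a state $X_0$, let $\mathcal B(X_0)$ be the set of results of blind makes from $X_0$. Each can be undone by a blind break without a link, with probability at least $c/n^2$. Hence the symmetric kernel
\[ Q_0(X,X')=c\,n^{-3}\,\big|\{X_0:X,X'\in\mathcal B(X_0)\}\big|\qquad(X,X'\in k)\]
satisfies $Q_0\leq\widehat P^2$, for small $c$.

Call a state \emph{dense} if $\Delta(G)\geq\delta n$. By~\eqref{eq:chi}, dense states have negligible $\nu$-probability, but they may admit few makes. So we also introduce \emph{artificial} transitions, to be removed later. Put $Q_1(X,X')=n^{-2}$ if $X,X'$ are both dense and differ by a free switch, and $Q_1(X,X')=0$ otherwise. Let $\En$ be the Dirichlet form, with respect to $\nu$, of the continuous-time chain with jump rates $(Q_0+Q_1)/(2\mu)$.

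\begin{lemma}\label{lem:compare}
For invariant $f$, we have $\Var(f)\leq C\En(f)$ and $\Ent(f^2)\leq C\log n\;\En(f)$.
\end{lemma}

\begin{proof}
We show that $\Sw\leq C\En$. Switches between dense states are covered by $Q_1$.

Call $X,X'\in\mathcal B(X_0)$ \emph{twins} if their makes create the same triangle and $X_0$ has at most $2\delta n$ triangles. By Lemma~\ref{lem:make}(i), we then have $|\mathcal B(X_0)|=\Omega(n)$, while each state has at most $D^2$ twins in $\mathcal B(X_0)$. Comparing twins through a uniform element of $\mathcal B(X_0)$ gives
\[\frac1n\sum_{\text{twins}}\nu(X)\big(f(X')-f(X)\big)^2\leq C\En(f).\]
If $vxw$ is bare and $xx'$ is free, then $\bk(vxw,yz)$ followed by $\mk(x'xvwz)$ replaces $xx',yz$ by $xy,x'z$. This passes from a state to a twin.

Now consider a free switch from a state which is not dense, replacing $a_1a_2,a_3a_4$ by $a_1a_4,a_3a_2$. There are at least $cn$ bare triangles at distance more than $5$ from these edges. For any one of them, the switch is the product of three valid twin steps:
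\[ (xx',a_1a_2)\to(xa_1,x'a_2),\quad(xa_1,a_3a_4)\to(xa_3,a_1a_4),\quad(xa_3,x'a_2)\to(xx',a_3a_2).\]
A twin step determines two of the three edges involved, so it lies on $O(n)$ of these paths. Average over the triangle and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{TH1}}\label{sec:proof}

\subsection{The conditional density}

Run $\widehat P^2$ in continuous time, at rate $1/(2\mu)$. Except with negligible probability, this takes $(1+o(1))t/\mu$ steps by time $t\geq1$, so the earlier lemmas apply. Equivalently, the process makes \emph{hidden} jumps at rates $Q_0/(2\mu)$, and \emph{visible} jumps at total rate $1/(2\mu)$ with the stochastic matrix
\[ V=\widehat P^2-Q_0+\operatorname{diag}(Q_0\mathbf 1).\]
Since $Q_0$ is symmetric, $\nu_kV=\nu_k\widehat P^2$. We add hidden artificial jumps at rates $Q_1/(2\mu)$, and stop the process if its class leaves $\Gamma$.

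The \emph{history} records the times of the visible jumps and the successive classes. Its \emph{ideal law}, with expectation $\E^*$, uses the same jump times but moves the class by $q^2$. Start from an invariant measure. Let $u_t$ be the density of the joint measure of the history and the state at time $t$, with respect to the ideal law followed by a uniform choice from the final class.

Given the history, $u_t$ is an invariant function on the current class. Between visible jumps it follows the heat flow of $\En$. At a visible jump from $k$ to $k'$, it is replaced by
\begin{equation}\label{eq:update}
u'(X')=\frac{\sum_X\nu_k(X)u(X)V(X,X')}{q^2(k,k')\,\nu_{k'}(X')}=r\,\bar u(X').
\end{equation}
Here $r$ is given by Lemma~\ref{lem:inter}, and $\bar u(X')$ is an average of values of $u$. In particular, each visible jump multiplies $\max u$ by at most $1+C/n$. So if $u_0\leq1$ and $t\leq C\log n$, then
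\begin{equation}\label{eq:sup}
\E^*\max u_t^2\leq n^C,\quad\text{and}\quad\max u_t\leq n^C\text{ except with negligible probability.}
\end{equation}
Write $\Dr^*$ for drift under the ideal law, and $\nu$ for the uniform measure on the current class.

\begin{lemma}\label{lem:nash}
While the class is in $\Gamma$, for $1/n\leq a\leq1/2$,
\begin{align}
\Dr^*\Ent(u)&\leq-\frac{c}{\log n}\Ent(u)+C\nu(u),\label{eq:ent}\\
\Dr^*\nu(u^a)&\geq\frac1a\,\En(u^{a/2})-Ca\,\nu(u^a).\label{eq:power}
\end{align}
\end{lemma}

\begin{proof}
The heat flow decreases $\Ent(u)$ at rate at least $4\En(\sqrt u)$, to which Lemma~\ref{lem:compare} applies. For a visible jump, normalise so that $\nu(u)=1$, and put $h(x)=x\log x-x+1$. Then $\Ent(u')\leq\nu_{k'}(h(u'))$, and
\[h(u')=r\,h(\bar u)+u'\log r+1-r.\]
Sum with the weights $q^2(k,k')\nu_{k'}(X')$. The first term gives at most $\Ent(u)$, by convexity. The second gives at most $C/n$, and $1-r$ gives zero. This proves~\eqref{eq:ent}.

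Put $f=u^{a/2}$ and $F=\nu(f^2)$. The Cauchy--Schwarz inequality, applied to $\int_y^x t^{a/2-1}dt$, gives
\[(x-y)(y^{a-1}-x^{a-1})\geq\frac{4(1-a)}{a^2}\,(x^{a/2}-y^{a/2})^2.\]
So the heat flow increases $F$ at rate at least $2\En(f)/a$. (It makes a nonzero $u$ positive at once, by Lemma~\ref{lem:compare}.)

By concavity and~\eqref{eq:update}, the expected value of $F$ after a visible jump is at least $\nu(\kappa f^2)$, where
\[\kappa(X)=\sum_{X'}V(X,X')\max\{r,1/2\}^{a-1}.\]
By~\eqref{eq:r}, we have $1-C/n\leq\kappa\leq1+C(1+\chi)/n$. By~\eqref{eq:chi} and~\eqref{eq:r},
\[\nu(\kappa)\geq\sum_{k'}q^2(k,k')\,\nu_{k'}\big(r^a\mathbf 1_{r\geq1/2}\big)\geq1-\frac{Ca}n-\frac C{n^2}\geq 1-\frac{Ca}{n}.\]
The function $\zeta=n(\kappa-\nu(\kappa))$ has mean zero and bounded variance, and is bounded below. Hence
\[\nu(\zeta f^2)=\nu\big(\zeta\,(f-\nu(f))^2\big)+2\nu(f)\,\nu\big(\zeta\,(f-\nu(f))\big)\geq-C\sqrt{F\Var(f)}.\]
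Using Lemma~\ref{lem:compare} again,
\[\Dr^*F\geq\frac2a\En(f)-CaF-C\sqrt{F\En(f)}\geq\frac1a\En(f)-CaF.\qedhere\]
\end{proof}

\subsection{A lower bound on the overlap}

\begin{lemma}\label{lem:overlap}
There is a random number of steps, independent of the chain and with mean at most $Cn\log^2n$, after which the distributions of Chain~I from any two invariant initial distributions are within distance $1-n^{-C}$.
\end{lemma}

\begin{proof}
First run for the constant time required by Lemma~\ref{lem:small}. Then run the continuous-time process in three stages.

\medskip\noindent\emph{Stage 1.} Initially the relative entropy within a class is at most $Cn\log n$. Now $\E^*\Ent(u_t)$ is the true expectation of the relative entropy of the state given the history. By~\eqref{eq:ent}, after time $C\log^2n$ the contribution of histories which have not stopped is at most $C\log n$. By Lemmas~\ref{lem:cycles} and~\ref{lem:small}, w.h.p.\ no dense state is visited and the class remains in $\Gamma_0$.

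Given the history, let $\rho$ be the conditional density of the state. Let $\rho'\leq\rho$ be the part coming from trajectories without artificial jumps. With probability at least $1/2$, the class is in $\Gamma_0$, $\Ent(\rho)\leq C\log n$, and $\nu(\rho')\geq3/4$. The invariant set $E=\{\rho'\geq1/4\}$ then has conditional probability at least $1/2$. By the entropy bound, $\nu(E)\geq n^{-C}$. At the cost of a constant factor, we may therefore restart with $u_0=\mathbf 1_E$.

\medskip\noindent\emph{Stage 2.} Write $\|u\|_a=\nu(u^a)^{1/a}$. By~\eqref{eq:power} and the convexity of $x^{1/a}$,
\[\Dr^*\|u\|_a\geq\|u\|_a\Big(\frac{\En(u^{a/2})}{a^2\nu(u^a)}-C\Big),\qquad\text{while}\qquad\frac{\partial}{\partial a}\|u\|_a=\|u\|_a\,\frac{\Ent(u^a)}{a^2\nu(u^a)}.\]
Decrease $a$ from $1/2$ to $a_0=\epsilon/\log n$ at speed $c/\log n$, holding it fixed if the process stops. Here $\epsilon>0$ is a small constant, to be chosen. By Lemma~\ref{lem:compare}, the total drift of $\|u\|_a$ is at least $-C\|u\|_a$. Initially $\|u\|_{1/2}=\nu(E)^2$, so at the end $\E^*\|u\|_{a}\geq n^{-C}$.

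Now use~\eqref{eq:sup}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:ideal}(i). With ideal probability at least $n^{-C}$, the final class is in $\Gamma_0$ and
\[ n^{-C}\leq\|u\|_{a_0}\leq\max u\leq n^C.\]
These constants do not depend on $\epsilon$. Fix such a history.

\medskip\noindent\emph{Stage 3.} Run for a further time $2t_*$, keeping $a=a_0$. By~\eqref{eq:power}, at the end $\E^*\nu(u^{a_0})\geq e^{-C\epsilon}$. By~\eqref{eq:sup}, we have $u^{a_0}\leq e^{C\epsilon}$ apart from a negligible contribution. Choose $\epsilon$ small. Then $u^{a_0}\geq1/2$ with probability at least $0.99$, for an ideal history and a uniform state in its final class. On this event,
\[u\geq2^{-1/a_0}=n^{-(\log2)/\epsilon}.\]

Let $\widetilde\pi$ be the distribution obtained by running the ideal law for time $2t_*$ from one fixed class of $\Gamma_0$, and choosing a uniform state in the final class. By Lemma~\ref{lem:ideal}(ii), the final measure dominates $n^{-C}$ times a measure which is at most $\widetilde\pi$ and has mass at least $0.95$. This remains true, with a larger $C$, after averaging over the histories selected in Stages~1 and~2.

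Artificial jumps occur only at dense states, at rate at most $Cn$. So by~\eqref{eq:chi} and~\eqref{eq:sup}, trajectories which use one in Stage~2 or~3 have negligible mass, and we discard them. Thus the true distribution dominates $n^{-C}$ times a measure which is at most $\widetilde\pi$ and has mass at least $0.9$. Any two such measures overlap in mass at least $0.8$. Projecting from $(G,K)$ to $G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
First let $\alpha$ be an invariant distribution on $\G$. By uniqueness, $\pi$ is also invariant. Repeat the procedure of Lemma~\ref{lem:overlap} $n^C$ times. This gives a mixture $\overline P$ of powers of $P$, with mean exponent at most $n^C$, which at least halves the distance between any two invariant distributions.

Since $P(G,G)\geq c/n$, comparing binomial numbers of holding steps gives $\|\alpha P^{i+1}-\alpha P^i\|\leq C\sqrt{n/i}$. Therefore
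\begin{equation}\label{eq:invariant}
\|\alpha P^i-\pi\|\leq2\,\|\alpha P^i-\alpha P^i\overline P\|\leq n^C/\sqrt i.
\end{equation}

It remains to randomise the labels. Let $G^{vw}$ be $G$ with the labels $v,w$ exchanged, and put
\[\epsilon_i=\max_{G,v,w}\|P^i(G,\cdot)-P^i(G^{vw},\cdot)\|.\]
The signed measure here changes sign under the exchange. So it is a nonnegative combination of differences between point masses at graphs $H$ and $H^{vw}$, with total coefficient at most $\epsilon_i$. Hence $\epsilon_{i+j}\leq\epsilon_i\epsilon_j$.

We can transform $G$ into $G^{vw}$ by at most $d$ switches, each exchanging a neighbour of $v$ with a neighbour of $w$. In a graph of minimum degree at least $3$, every switch is a product of at most five triangle switches~\cite{CDG23}. Each of these, and each holding step, has probability at least $c/n^2$. So $\epsilon_{5d}\leq1-n^{-C}$, and $\epsilon_i\leq1/(8n)$ once $i\geq n^C$, for a larger $C$.

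Every permutation is a product of fewer than $n$ transpositions. Thus $P^i(G,\cdot)$ is within distance $1/8$ of $\alpha P^i$, where $\alpha$ is the distribution of a uniformly random relabelling of $G$. With~\eqref{eq:invariant}, this gives $t_{\rm mix}(1/4)\leq n^C$. The theorem follows from the standard bound $t_{\rm mix}(\varepsilon)\leq\lceil\log_2(1/\varepsilon)\rceil\,t_{\rm mix}(1/4)$.
\end{proof}

\section{Conclusions}

We have shown that Chain~I mixes rapidly for every fixed degree $d\geq3$ and every small constant $p$, and that it then samples regular graphs with linearly many disjoint triangles.

The result has two limitations. First, the exponent in Theorem~\ref{TH1} depends on $d$ and $p$, and we have not estimated it. The main loss comes from the error in Lemma~\ref{lem:inter}, which accumulates over order $n\log n$ steps. We expect the true mixing time to be of order $n\log n$.

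Second, the proof needs the known subgraph to be sparse. So it does not cover all $p\in(0,1)$, or Chains~O and~II of~\cite{CDG19}, and these cases remain open. Extending it to irregular degree sequences would require a replacement for~\eqref{eq:W0}, since the number of immersions of a tree then depends on the graph.

\end{document}
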